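# Quantum stochastic walks on arbitrary graphs in nearly linear time and memory

Claude

*Autonomous unpublished manuscript*

## Abstract

We give randomized algorithms that compute all $N$ vertex populations of a quantum stochastic walk (QSW) at a cost nearly linear in the size of the graph. The `QSWalk` package and its successors propagate the $N^2$ entries of the density matrix. We propagate instead $O(\log N)$ interacting random state vectors, and prove a variance bound that is independent of the propagation time and of the rank of the density matrix. Memory $O(N\log N)$ then suffices for every undirected graph, every unweighted digraph without sinks, pure dephasing and quantum PageRank, at any strength of decoherence. A second algorithm applies to all directed and weighted graphs and gives every non-negligible population to small relative error. At fixed accuracy, both algorithms save a factor of nearly $N$ in running time and memory over density matrix propagation, provided the propagation time, in units of the fastest rate, is polylogarithmic in $N$.

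**METHOD SUMMARY**

*Nature of problem:* Computing all vertex populations of a QSW on a large sparse graph.

*Solution method:* The density matrix is represented as the mean of $\Psi\Psi^\dagger$ for a narrow random matrix $\Psi$. Scattered probability enters each row of $\Psi$ in a random direction orthogonal to that row.

*Restrictions:* The cost is polynomial in the inverse accuracy. The results are proved bounds, and no implementation is reported.

*Running time:* Nearly linear in the number of vertices and edges (Theorems 1 and 2).

## 1. Introduction

Quantum stochastic walks, introduced by Whitfield *et al.* [1], combine coherent hopping on a graph with incoherent scattering along its edges. They interpolate between quantum and classical random walks, and they are defined on directed graphs. This has made them a common model for energy transport and for ranking the vertices of a network [2].

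The price of this generality is that the state is a density matrix. Falloon, Rodriguez and Wang [3] solve the vectorized master equation in their `QSWalk` package and find memory to be the main obstacle. On sparse graphs they reach $N\approx350$, whereas comparable resources allow $N\approx10^6$ for a coherent walk. The later packages `QSWalk.jl` [4] and `QSW_MPI` [5] extend the accessible range, but still work in dimension $N^2$. A recent preconditioned solver for stationary states takes $O(N^3)$ operations per iteration [6].

Two general techniques avoid storing the density matrix. Low-rank truncation [7, 8] is efficient when few eigenvalues matter, but QSWs often become highly mixed (Section 4.4). Stochastic unravelings [9, 10] store one state vector at a time, and their variance can be minimized locally in time for a chosen observable [11, 12]. Here, however, all $N$ populations are wanted, and the quantum jump method can then need $\Omega(N)$ trajectories (Section 2.2).

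In this paper we remove this factor of $N$. We know of no earlier algorithm for the full population vector on general graphs whose proved cost is nearly linear in the graph size and polynomial in the time and inverse accuracy.

Our method builds on random phase vectors [13]. It is also related to the random bundling of Lindblad operators [14] and to tensor-train sketches [15, 16]. For chains of sketches of the latter kind, the standard variance bounds require a width proportional to the number of stages. The new ingredients here are an update that reproduces the populations of each scattering step exactly, and an entropy argument showing that its required width is independent of the number of stages.

Section 2 fixes notation and defines the update. Section 3 states and proves the results, and Section 4 applies them to the four types of model studied in Ref. [3].

## 2. Theory

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_1$ for the $\ell_1$ or trace norm. Arithmetic operations, elementary functions and random variates have unit cost. Memory means the number of scalars stored in addition to the input.

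### 2.1 Quantum stochastic walks

Consider $N\ge2$ vertices, a Hamiltonian $H$, and Lindblad operators $\sqrt{R_{ij}}\,|i\rangle\langle j|$ with $R_{ij}\ge0$. The weights $1-\omega$ and $\omega$ of Ref. [3] are absorbed into $H$ and $R$. Let $D$ be diagonal with entries $D_j=\sum_iR_{ij}$, and let $p_i=\rho_{ii}$ be the populations. The master equation is

$$
\frac{d\rho}{dt}=\mathcal L\rho=-\mathrm i[H,\rho]-\tfrac12\{D,\rho\}+\operatorname{diag}(Rp).\tag{1}
$$

The initial state may be any pure state or any diagonal state.

The *size* of the problem is a number $m$ such that $m\ge N$, $H$ has at most $m$ non-zero entries, and multiplying a vector by $R$ takes $O(m)$ operations. We set

$$
\Lambda=\max_j\sum_i|H_{ij}|+\max_jD_j,\qquad T=\lceil\Lambda t\rceil,\qquad T_c=\min\{T,\ \Lambda/D_{\min}\},
$$

where $D_{\min}=\min_jD_j$ and $\Lambda t>0$. Thus $T$ is the propagation time in units of the fastest rate, and $T_c$ is the coherence time in the same units. If $D_{\min}=0$, then $T_c=T$.

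We call the walk *$\kappa$-balanced*, for $\kappa\ge1$, if

$$
R_{ij}\le\kappa D_i\quad\text{for all }i,j.\tag{2}
$$

This compares a *single* incoming rate with the *total* scattering rate at a vertex. Most standard models satisfy it with $\kappa=1$ (Section 4).

### 2.2 Density matrices and quantum trajectories

One application of $\mathcal L$ takes $O(Nm)$ operations. Taylor propagation of $\rho$ therefore costs $O(NmT)$, up to logarithms, and needs memory of order $N^2$.

A jump trajectory costs only about $mT$, but many are needed. Take a regular undirected graph with the standard rates of Section 4.1, so that $D=\omega\Lambda I$, and start in the stationary state $I/N$. Let $t\ge1/(2\Lambda)$. With probability $1-e^{-\omega/2}$, the last jump of a trajectory occurs within a time $\tau\le1/(2\Lambda)$ of the end. Its target vertex then retains weight at least $1-\|H\|^2\tau^2\ge3/4$. The targets of $S$ trajectories have true total population at most $S/N$, so the trajectory average $\hat p$ satisfies

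$$
\mathbb E\|\hat p-p\|_1\ge\tfrac32(1-e^{-\omega/2})-2S/N.
$$

For fixed $\omega>0$, a small constant error thus requires $S=\Omega(N)$.

### 2.3 Discrete walks and their sketches

A *discrete walk* is a finite sequence of steps of two kinds. A *unitary step* is $\rho\mapsto U\rho U^\dagger$. A *scattering step* is

$$
\rho\mapsto C\rho C+\operatorname{diag}(Qp),\tag{3}
$$

where $C=\operatorname{diag}(c_j)$ with $0\le c_j\le1$, and $Q$ is entrywise non-negative with column sums $d_j=1-c_j^2$. The matrices may change from step to step. The discrete walk is $\kappa$-balanced if $Q_{ij}\le\kappa d_i$ in every scattering step. Steps with $C=0$ always satisfy this condition.

The *sketch of width $K\ge2$* is a random $N\times K$ matrix $\Psi$ with rows $\psi_i$. Initially its first column is the pure initial state and the others vanish. A unitary step replaces $\Psi$ by $U\Psi$. A scattering step replaces the rows simultaneously by

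$$
\psi_i'=c_i\psi_i+\sqrt{b_i}\,\xi_i,\qquad b_i=\sum_jQ_{ij}\|\psi_j\|^2.\tag{4}
$$

The $\xi_i$ are independent, and $\xi_i$ is uniform on the unit sphere of the complex hyperplane orthogonal to $c_i\psi_i$. If $c_i\psi_i=0$, one fixed hyperplane is used. Writing $P_i$ for the projector onto the hyperplane, we have

$$
\mathbb E\,\xi_i=0,\qquad\mathbb E\,\xi_i^\dagger\xi_i=\frac{P_i}{K-1}.\tag{5}
$$

Each $\xi_i$ is drawn in $O(K)$ operations by projecting and normalizing a Gaussian vector.

Put $\hat\rho=\Psi\Psi^\dagger$. By orthogonality, $\|\psi_i'\|^2=c_i^2\|\psi_i\|^2+b_i$. The diagonal of $\hat\rho$ therefore follows Eq. (3) exactly, and the other entries follow it in the mean. Hence $\hat\rho$ is always a density matrix, and its expectation is the state of the discrete walk. A diagonal initial state is prepared by one extra step with $C=0$ and $Q_{ij}=p_i(0)$.

## 3. The sketching method

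### 3.1 Overview

Throughout, $0<\varepsilon\le1$ and $0<\delta\le1/2$. The symbol $\tilde O$ hides fixed powers of $\log(NT/\varepsilon\delta)$.

**Theorem 1.** *For a $\kappa$-balanced QSW, a probability vector $\hat p$ with $\mathbb E\|\hat p-p(t)\|_1\le\varepsilon$ can be computed with*

$$
O(\kappa\,m\,T^{3/2}\varepsilon^{-5/2}\log N)\ \text{operations and}\ O(\kappa N\log N)\ \text{memory}.
$$

**Theorem 2.** *For every QSW of the form (1), one can compute $\hat p$ such that, with probability at least $1-\delta$,*

$$
|\hat p_i-p_i(t)|\le\varepsilon\,(p_i(t)+\delta)\quad\text{for all }i,
$$

*using $\tilde O(mTT_c\,\varepsilon^{-2})$ operations and $\tilde O(NT_c)$ memory.*

Compared with the density matrix cost $NmT$, Theorem 1 replaces the factor $N$ by $\kappa\sqrt T\varepsilon^{-5/2}$ and Theorem 2 replaces it by $T_c\,\varepsilon^{-2}$, up to logarithms. Both rest on the following bound, which involves neither the dimension nor the number of steps.

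**Theorem 3.** *Let $\hat\rho$ be the final sketch of a $\kappa$-balanced discrete walk. Let $0\preceq B\preceq I$, $\mu=\mathbb E\operatorname{tr}(B\hat\rho)$ and $\ell=\log(1+1/\delta)$. If $K-1\ge16(5+4\kappa)\ell$, then*

$$
\operatorname{Var}\operatorname{tr}(B\hat\rho)\le\frac{16(5+4\kappa)\ell}{K-1}\,(\mu+\delta)^2.
$$

### 3.2 Bounding the variance

We first prove Theorem 3. The idea is to bound the noise of each step by the information that the step reveals about the final outcome. The total information is limited by an entropy, however long the walk.

**Step 1: backward operators.** By an *operator measure* we mean a map $\Pi(\chi)=\sum_x\chi(x)\Pi_x$ on real functions $\chi$. Here $x$ ranges over a finite subset of $[\delta,1+\delta]$, $\Pi_x\succeq0$ and $\sum_x\Pi_x=I$. Stacking the matrices $\Pi_x^{1/2}$ gives the Naimark dilation

$$
\Pi(\chi)=V^\dagger\chi(F)V,\tag{6}
$$

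with $V$ an isometry and $F$ a positive diagonal matrix.

Number the steps $1,\dots,n$, and define operator measures backwards from $\Pi_n(\chi)=\chi(B+\delta I)$. Write

$$
B_k=\Pi_k(x),\qquad G_k=\Pi_k(\sqrt x),\qquad\Phi_k=\Pi_k(x\log x).
$$

If step $k$ is unitary, set $\Pi_{k-1}(\chi)=U^\dagger\Pi_k(\chi)U$. If it is a scattering step, set

$$
\Pi_{k-1}(\chi)=C\,\Pi_k(\chi)\,C+\operatorname{diag}\big(Q^{\mathsf T}\chi(f)\big),\qquad f_i=(B_k)_{ii},\tag{7}
$$

with $\chi$ applied to $f$ entrywise. This is an operator measure because $f_i\in[\delta,1+\delta]$ and $c_j^2+d_j=1$. Eq. (6) gives $G_k^2\preceq B_k$.

Let $\hat\rho_k$ be the sketch after $k$ steps, and let $\mathbb E_k$ denote expectation conditional on those steps. Define

$$
M_k=\operatorname{tr}(B_k\hat\rho_k),\qquad S_k=\operatorname{tr}(\Phi_k\hat\rho_k),\qquad W_k=\operatorname{tr}\big((B_k-G_k^2)\hat\rho_k\big).
$$

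The recursion for $B_k$ is the adjoint of the walk. Thus $M_k$ is a positive martingale, with $M_0=\mu+\delta$ and $M_n=\operatorname{tr}(B\hat\rho)+\delta$. Moreover,

$$
0\le W_k\le M_k,\qquad M_k\log\delta\le S_k\le M_k\log(1+\delta).\tag{8}
$$

Unitary steps change none of these three quantities.

**Step 2: two summable quantities.** Fix a scattering step $k$ and condition on the sketch $\Psi$ just before it. Let $V,F$ dilate $\Pi_k$, and put

$$
g_i=\sqrt{f_i},\qquad v_i=V|i\rangle,\qquad u_i=(\sqrt F-g_i)v_i,\qquad\sigma_k=\sum_ib_i\|u_i\|^2.
$$

The scalar inequality $(\sqrt x-\sqrt y)^2\le x\log(x/y)-x+y$ gives $\|u_i\|^2\le(\Phi_k)_{ii}-f_i\log f_i$. By Eqs. (3) and (7),

$$
\sigma_k\le\sum_ib_i\big[(\Phi_k)_{ii}-f_i\log f_i\big]=\mathbb E_{k-1}S_k-S_{k-1}.\tag{9}
$$

Next put $X=C\Psi$, $Y=G_kX$ and $y=G_{k-1}\Psi$, and denote the rows of $Y$ and $y$ by $Y_j$ and $y_j$. Abbreviating $M=M_{k-1}$, we have

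$$
M=M'+M'',\qquad M'=\operatorname{tr}(X^\dagger B_kX),\qquad M''=\sum_ib_if_i,
$$

together with $\|Y\|_F^2\le M$ and $\|y\|_F^2\le M$. Eq. (7) gives

$$
y_j=c_jY_j+\sum_iQ_{ij}g_i\psi_j.\tag{10}
$$

Define $\Gamma_k=\sum_j\Gamma^{(j)}$, where

$$
\Gamma^{(j)}=\|Y_j-c_jy_j\|^2+\sum_iQ_{ij}\|g_i\psi_j-y_j\|^2.
$$

Expanding the squares and using Eq. (10) yields $\Gamma_k=\|Y\|_F^2+M''-\|y\|_F^2$. Consequently,

$$
W_{k-1}=M'-\|Y\|_F^2+\Gamma_k,\qquad
\mathbb E_{k-1}W_k=M'-\|Y\|_F^2+\sum_ib_i(B_k-G_k^2)_{ii}.
$$

Since $(B_k-G_k^2)_{ii}\le f_i-((G_k)_{ii})^2\le2f_i-2g_i(G_k)_{ii}=\|u_i\|^2$, we obtain

$$
\Gamma_k\le W_{k-1}-\mathbb E_{k-1}W_k+\sigma_k.\tag{11}
$$

Set $a_k=\sigma_k+2(1+\kappa)\Gamma_k$ for scattering steps and $a_k=0$ for unitary steps. Summing Eqs. (9) and (11), and using Eq. (8) and $\ell\ge1$, gives for every $r$

$$
\mathbb E_r\sum_{k>r}a_k\le\big[\ell+2(1+\kappa)(1+\ell)\big]M_r\le(5+4\kappa)\ell\,M_r.\tag{12}
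$$

**Step 3: the variance of one step.** We claim that

$$
\mathbb E_{k-1}(M_k-M_{k-1})^2\le\frac4{K-1}\,M_{k-1}a_k.\tag{13}
$$

For a scattering step, Eq. (4) gives

$$
M_k-M_{k-1}=2\operatorname{Re}\sum_i\sqrt{b_i}\,\xi_i(B_kX)_i^\dagger+\sum_{i\ne j}\sqrt{b_ib_j}\,(B_k)_{ji}\,\xi_i\xi_j^\dagger.
$$

The joint law of the $\xi_i$ is unchanged when each is multiplied by its own phase, so distinct terms are uncorrelated. By Eq. (5),

$$
(K-1)\,\mathbb E_{k-1}(M_k-M_{k-1})^2\le2\sum_ib_i\|(B_kX)_iP_i\|^2+\sum_{i\ne j}b_ib_j|(B_k)_{ij}|^2.\tag{14}
$$

For $i\ne j$ we have $v_i^\dagger v_j=0$, and therefore $(B_k)_{ij}=u_i^\dagger\sqrt F\,v_j+g_iv_i^\dagger u_j$. Thus $|(B_k)_{ij}|^2\le2\|u_i\|^2f_j+2f_i\|u_j\|^2$, and the second sum in Eq. (14) is at most $4M''\sigma_k$.

For the first sum, write $(B_kX)_i=g_iY_i+u_i^\dagger\sqrt F\,VX$. As $\|\sqrt F\,VX\|_F^2=M'$,

$$
\sum_ib_i\|(B_kX)_iP_i\|^2\le2M'\sigma_k+2\sum_ib_if_i\|Y_iP_i\|^2.\tag{15}
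$$

The orthogonality in Eq. (4) enters through the estimate

$$
d_i\|Y_iP_i\|^2\le\Gamma^{(i)}.\tag{16}
$$

If $c_i=0$, this follows from $\Gamma^{(i)}\ge\|Y_i\|^2$. Otherwise $\psi_iP_i=0$, so $y_iP_i=c_iY_iP_i$ by Eq. (10). Projecting every vector in the definition of $\Gamma^{(i)}$ then gives $\Gamma^{(i)}\ge(d_i^2+d_ic_i^2)\|Y_iP_i\|^2$, which is Eq. (16).

The balance condition gives

$$
b_if_i=\sum_jQ_{ij}\|g_i\psi_j\|^2\le2\sum_jQ_{ij}\|g_i\psi_j-y_j\|^2+2\kappa d_iM.
$$

Multiply by $\|Y_iP_i\|^2$ and sum over $i$. Using $\|Y_iP_i\|^2\le M$ in the first term and Eq. (16) in the second, we find

$$
\sum_ib_if_i\|Y_iP_i\|^2\le2(1+\kappa)M\Gamma_k.\tag{17}
$$

The right side of Eq. (14) is therefore at most $4M'\sigma_k+8(1+\kappa)M\Gamma_k+4M''\sigma_k=4Ma_k$. This proves Eq. (13).

**Step 4: summing over the steps.** We use summation by parts, as in Garsia's martingale inequalities [17]. Let $M_r^*=\max_{k\le r}M_k$ and $M_{-1}^*=0$. Then

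$$
\begin{aligned}
\mathbb E\sum_kM_{k-1}a_k
&\le\mathbb E\sum_{r=0}^{n-1}(M_r^*-M_{r-1}^*)\sum_{k>r}a_k\\
&\le(5+4\kappa)\ell\;\mathbb E\sum_{r=0}^{n-1}(M_r^*-M_{r-1}^*)M_r\\
&=(5+4\kappa)\ell\;\mathbb E[M_{n-1}^*M_n]\ \le\ 2(5+4\kappa)\ell\;\mathbb EM_n^2.
\end{aligned}
$$

The second line uses Eq. (12). The third uses $M_r=\mathbb E_rM_n$, the Cauchy–Schwarz inequality, and Doob's inequality $\mathbb E(M_n^*)^2\le4\,\mathbb EM_n^2$.

With $\theta=8(5+4\kappa)\ell/(K-1)\le1/2$, Eq. (13) now gives $\operatorname{Var}M_n\le\theta(M_0^2+\operatorname{Var}M_n)$. Hence $\operatorname{Var}M_n\le2\theta M_0^2$, which proves Theorem 3. ∎

The logarithmic width is necessary for this sketch. Start at the root of a binary tree of depth $L$. Alternately scatter each vertex equally to its two children, with $C=0$, and apply a Hadamard matrix to each pair of siblings. At each level a child receives the fraction $(1\pm\operatorname{Re}\xi\xi'^\dagger)/2$ of its parent's population. A leaf therefore has relative variance $\big(1+\frac1{2(K-1)}\big)^L-1$. For $\delta=\mu=2^{-L}$, a variance of at most $(\mu+\delta)^2$ requires $K=\Omega(\log(1/\delta))$.

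### 3.3 Splitting the master equation

To prove Theorem 1, we approximate Eq. (1) by a discrete walk using Strang splitting [18]. Let

$$
n=\big\lceil\sqrt{12T^3/\varepsilon}\,\big\rceil,\qquad h=t/n,\qquad z=h\Lambda\le1/3.
$$

Write $H=H_1+\dots+H_q$, where each term contains one diagonal entry or one conjugate pair of off-diagonal entries. Define

$$
U=U_1\cdots U_qU_q\cdots U_1,\qquad U_e=\exp(-\mathrm ihH_e/4),
$$

$$
C^2=I-hD+\tfrac12h^2D^2,\qquad Q=hR+\tfrac12h^2(R^2-RD-DR).
$$

One time step consists of $U$, the scattering step $(C,Q)$, and $U$ again. Each $U_e$ acts on at most two rows, and $Q$ is applied through products with $R$ and $D$. A time step of the sketch therefore costs $O(mK)$.

Since $hD_j\le1/3$, the matrix $Q$ is non-negative. Its column sums are $hD_j-h^2D_j^2/2=d_j$. Eq. (2) gives $Q_{ij}\le\frac76\kappa hD_i$, while $d_i\ge\frac56hD_i$. The discrete walk is thus $2\kappa$-balanced.

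There are three contributions to the error of one time step, measured in the induced trace norm.

1. Split $\mathcal L=\mathcal H+\mathcal D$ into its Hamiltonian and dissipative parts, so that $\|\mathcal H\|+\|\mathcal D\|\le2\Lambda$ in this norm. The maps $e^{h\mathcal H/2}e^{h\mathcal D}e^{h\mathcal H/2}$ and $e^{h\mathcal L}$ agree to second order in $h$. All the exponentials are contractions, so both third derivatives are bounded by $(2\Lambda)^3$. The difference is at most $8z^3/3$.

2. The symmetric product $U$ agrees with $e^{-\mathrm ihH/2}$ to second order. Its term of order $k$ is dominated entrywise by $(h|H|/2)^k$, where $|H|$ is the matrix of absolute values and has norm at most $\Lambda$. Hence $\|U-e^{-\mathrm ihH/2}\|\le(\frac65+\frac16)(z/2)^3\le z^3/4$. The two conjugations together contribute at most $z^3$.

3. The map $e^{h\mathcal D}$ has the form (3), with $C_0=e^{-hD/2}$ and $Q_0=e^{h(R-D)}-C_0^2$. Both $\|C-C_0\|$ and $\|C^2-C_0^2\|$ are at most $z^3/6$. The matrix $Q+C^2$ is the quadratic Taylor polynomial of the stochastic matrix $e^{h(R-D)}$, with $\ell_1$ error at most $(2z)^3/6$. The total is at most $(2+1+8)z^3/6<2z^3$.

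Exact and approximate steps are quantum channels, so the errors add. The populations $\bar p$ of the discrete walk therefore satisfy $\|\bar p-p(t)\|_1\le6nz^3\le\varepsilon/2$.

Now apply Theorem 3 with $B=|i\rangle\langle i|$, $\delta=1/N$ and

$$
K=1+\lceil16(5+8\kappa)\log(N+1)\rceil.
$$

The final squared row norm $\|\psi_i\|^2$ has mean $\bar p_i$ and standard deviation at most $\bar p_i+1/N$. Let $\hat p$ be the average over $\lceil16/\varepsilon^2\rceil$ independent runs. Then

$$
\mathbb E\|\hat p-\bar p\|_1\le\frac\varepsilon4\sum_i\Big(\bar p_i+\frac1N\Big)=\frac\varepsilon2.
$$

Performing the runs one after another takes $O(nmK/\varepsilon^2)$ operations and $O(NK)$ memory. This proves Theorem 1. ∎

### 3.4 Relative accuracy on arbitrary graphs

For Theorem 2 we sketch separately the coherent flights that begin at different times. This removes the balance condition and permits an exponentially accurate time discretization. We need positive quadrature weights on prescribed nodes. The following lemma is a version of the classical least-squares construction [19].

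**Lemma 4.** *Let $\nu\ge1$ and $\zeta=1/(64\nu^4)$. Suppose every point of $[0,1]$ is within $\zeta$ of one of finitely many nodes $x_r\in[0,1]$. Then there is a quadrature rule on these nodes that has non-negative weights and is exact to degree $\nu$. It is obtained by solving one linear system of order $\nu+1$.*

*Proof.* Let $\lambda_r$ be the length of the set of points nearest to $x_r$, and put $e(\pi)=\int_0^1\pi-\sum_r\lambda_r\pi(x_r)$. For a polynomial of degree $k$, Markov's inequality $\|\pi'\|_\infty\le2k^2\|\pi\|_\infty$ gives $|e(\pi)|\le2k^2\zeta\|\pi\|_\infty$.

For degree at most $\nu$, expansion in Legendre polynomials gives $\|\pi\|_\infty^2\le(\nu+1)^2\int_0^1\pi^2$. Therefore

$$
\sum_r\lambda_r\pi(x_r)^2\ge\Big(\frac1{4\nu^2}-8\nu^2\zeta\Big)\|\pi\|_\infty^2=\frac{\|\pi\|_\infty^2}{8\nu^2}.
$$

There is thus a unique polynomial $\varphi$ of degree at most $\nu$ with $\sum_r\lambda_r\varphi(x_r)\pi(x_r)=e(\pi)$ for all such $\pi$. Taking $\pi=\varphi$ gives $\|\varphi\|_\infty\le16\nu^4\zeta=1/4$. The weights $\lambda_r(1+\varphi(x_r))$ have the required properties. ∎

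**The time grid.** Rescale time so that $t=T$ and $\Lambda\le1$. For an integer $\nu\ge30$, to be chosen below, put

$$
\eta=2^{-\nu},\qquad J=\nu/\zeta,\qquad L=\min\{T,\lceil\nu/D_{\min}\rceil\}.
$$

Then $(1-\zeta)^J\le\eta\le\zeta$. Also $L=O(\nu T_c)$, because the rescaled $\Lambda$ is at least $1/2$ unless $T=1$. We assume $T\eta\le1$.

The nodes are $0$ and the points $k-(1-\zeta)^r$, for $1\le k\le T$ and $1\le r\le2J$. For a node $s$, let $s^*=\min\{T,\lfloor s\rfloor+1+L\}$, and cut $[s,s^*]$ at the integers.

If $s$ has index $r>J$, discard the first piece, whose length is at most $\eta$. In every remaining piece, each point is within $\zeta$ times the length of the piece of an interior node. Lemma 4 therefore supplies weights $w_{su}\ge0$ on the nodes $u\in(s,s^*)$. Up to translation, only $J+1$ different rules occur.

**The discretized equation.** Let $E(\tau)=\exp[\tau(-\mathrm iH-D/2)]$, so that $\|E(\tau)\|^2\le e^{-D_{\min}\tau}$. Define $E_{su}$ from $E(u-s)$ by using the Taylor polynomial of degree $\nu$ on each piece. Then $\|E_{su}-E(u-s)\|\le(1+\eta)^T-1\le2T\eta$ for $u\le s^*$. If $s^*<T$, set $E_{sT}=0$.

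For $0\preceq B\preceq I$, let $B(s)=e^{(T-s)\mathcal L^*}B$, with diagonal $f(s)$. Duhamel's formula reads

$$
B(s)=E(s^*-s)^\dagger B(s^*)E(s^*-s)+\int_s^{s^*}E(u-s)^\dagger\operatorname{diag}\big(R^{\mathsf T}f(u)\big)E(u-s)\,du.
$$

We compare it with

$$
\mathcal F_s(f)=E_{sT}^\dagger BE_{sT}+\sum_uw_{su}E_{su}^\dagger\operatorname{diag}\big(R^{\mathsf T}f(u)\big)E_{su}.
$$

Since $\|E^{(k)}\|\le1$ and $\|f^{(k)}\|_\infty\le2^k$, the $k$th derivative of the integrand has norm at most $4^k$. Taylor expansion about the midpoint bounds the quadrature error on each piece by $2^{\nu+2}/(\nu+1)!\le\eta$.

The discarded piece contributes at most $\eta$, as does the boundary term when $s^*<T$. Replacing $E$ by its polynomial approximation contributes at most $8T\eta(T+1)$. Altogether,

$$
\|B(s)-\mathcal F_s(f)\|\le\beta:=20T^2\eta.\tag{18}
$$

Taking $B=I$ shows in particular that

$$
E_{sT}^\dagger E_{sT}+\sum_uw_{su}E_{su}^\dagger DE_{su}\preceq(1+\beta)I.\tag{19}
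$$

**The algorithm.** Keep a non-negative vector $b(u)$ for each pending node, and an output vector, all initially zero. Write $\operatorname{pop}(Z)$ for the vector of squared row norms of $Z$. Visit the nodes $s$ in increasing order and do the following.

1. Form the $N\times K$ matrix $Z$ with rows $\sqrt{b_j(s)}\,\xi_j$, where the $\xi_j$ are independent uniform unit vectors in the fixed hyperplane. At $s=0$, use the initial sketch instead.
2. Add $(1+\beta)^{-1}w_{su}R\operatorname{pop}(E_{su}Z)$ to each $b(u)$.
3. Add $(1+\beta)^{-1}\operatorname{pop}(E_{sT}Z)$ to the output.

There are $2JT+1$ nodes, each with at most $L+1$ pieces. On one piece, the Taylor coefficients cost $O(\nu mK)$ and the updates cost $O(J(\nu NK+m))$. Only $O(JL)$ vectors $b(u)$ are pending at once. For logarithmic $\nu$ and $K$, one run thus takes $\tilde O(mTT_c)$ operations and $\tilde O(NT_c)$ memory.

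**The bias.** Take $B=|i\rangle\langle i|$, and define backwards $\bar B(s)=(1+\beta)^{-1}\mathcal F_s(\bar f)$, where $\bar f(u)$ is the diagonal of $\bar B(u)$. For $s>0$, the conditional mean of $ZZ^\dagger$ is $\operatorname{diag}b(s)$. The $i$th output therefore has mean $\bar p_i=\operatorname{tr}(\bar B(0)\rho(0))$. Eqs. (18) and (19) give

$$
\|\bar B(s)-B(s)\|\le2\beta+\max_{u>s}\|\bar B(u)-B(u)\|,
$$

where the maximum is over nodes and is zero at the last node. Hence $|\bar p_i-p_i(t)|\le2\beta(2JT+1)$. This is at most $\varepsilon\delta/4$ for a suitable $\nu=O(\log(T/\varepsilon\delta))$.

**The variance.** We show that a run is the sketch of a discrete walk on a larger vertex set. This set has *waiting* vertices $(j,u)$, where $u$ is a node or $T$. It also has a scratch copy of each waiting vertex, $N$ further scratch vertices, and one discard vertex.

By Eq. (19), stacking the blocks $\sqrt{w_{su}D}\,E_{su}$ and $E_{sT}$, and dividing by $\sqrt{1+\beta}$, gives a contraction $A_s$. Appending the block $(I-A_s^\dagger A_s)^{1/2}$ gives an isometry from the vertices $(j,s)$ into the scratch space. Extend it to a unitary that fixes the other waiting vertices and the discard vertex.

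Follow this unitary by a scattering step with $C=0$ that acts as follows.

- The scratch copy of $(j,u)$, for $u<T$, goes to $(i,u)$ with probability $R_{ij}/D_j$. If $D_j=0$, it is empty and may be sent anywhere.
- The scratch copy of $(j,T)$ goes to $(j,T)$.
- The remaining scratch vertices go to the discard vertex.
- All other populations stay in place.

These two steps reproduce the visit to $s$ and leave the scratch space empty. The resulting walk is $1$-balanced. By Theorem 3, a width $K=O(\log(1/\delta))$ makes the variance of the $i$th output at most $(\bar p_i+\delta)^2$.

By Chebyshev's inequality, the mean of $\lceil25/\varepsilon^2\rceil$ runs is within $\frac\varepsilon2(p_i(t)+\delta)$ of $\bar p_i$ with probability at least $3/4$. The coordinatewise median of $O(\log(N/\delta))$ such means has this accuracy for all $i$, with probability at least $1-\delta$. Adding the bias proves Theorem 2. ∎

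### 3.5 Other Lindblad operators

`QSWalk` also accepts Lindblad operators that are not of the form $|i\rangle\langle j|$, such as those of global-interaction walks [4, 5]. Theorem 3 does not cover these. The usual argument for chains of sketches [15, 16] can nevertheless be adapted to keep the cost linear in the input size, with a worse dependence on time and accuracy.

**Proposition 5.** *Let $H$ and the Lindblad operators $L_k$ have at most $m$ non-zero entries in total, where $m\ge N$. Let $T\ge\max\{1,\ t(\|H\|+\|\sum_kL_k^\dagger L_k\|)\}$. The populations can be computed to expected $\ell_1$ error $\varepsilon$ with $O(mT^4\varepsilon^{-4})$ operations and $O(NT^2/\varepsilon)$ memory.*

*Proof.* Take $n=\lceil12T^2/\varepsilon\rceil$ and $h=t/n$. Use the Kraus operators $A_0=I-h(\mathrm iH+\frac12\sum_kL_k^\dagger L_k)$ and $A_k=\sqrt h\,L_k$. The resulting map has induced trace norm at most $1+(T/n)^2$ and differs from $e^{h\mathcal L}$ by at most $3(T/n)^2$. The total bias is therefore at most $\varepsilon/2$. A diagonal initial state needs one more step, with Kraus operators $\sqrt{p_i(0)}\,|i\rangle\langle1|$ applied to $|1\rangle$.

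Set $K=n+1$ and update $\Psi\mapsto\sum_kA_k\Psi\Omega_k$. The $K\times K$ matrices $\Omega_k$ are independent, each a uniform cyclic shift times a diagonal of independent uniform phases. The update is unbiased. It costs $O(mK)$ when $L_k^\dagger L_k$ is applied as two sparse products.

Let $B\succeq0$ be the backward-evolved projector onto a vertex. Put $B^{lk}=\Psi^\dagger A_l^\dagger BA_k\Psi$ and $M=\sum_k\operatorname{tr}B^{kk}$. After the update, the value of the observable has conditional mean $M$. By phase invariance, its conditional variance is

$$
\frac1K\sum_{k\ne l}\|B^{lk}\|_F^2\le\frac1K\sum_{k,l}\operatorname{tr}B^{ll}\operatorname{tr}B^{kk}=\frac{M^2}K.
$$

Each population thus has relative variance at most $(1+1/K)^{n+1}-1<2$. Averaging $O(\varepsilon^{-2})$ runs completes the proof. ∎

## 4. Applications

We now evaluate the bounds for the models of Ref. [3]. Let $A$ be the adjacency matrix of a graph without self-loops, $\gamma$ the transition rate, and $\Delta$ the largest weighted degree of the symmetrized graph. Except in Section 4.3, $H$ is $(1-\omega)\gamma$ times the Laplacian of that graph.

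### 4.1 The quantum-classical transition

The standard rates are $R_{ij}=\omega\gamma A_{ij}$ for $i\ne j$ and $R_{jj}=\omega\gamma\operatorname{outDeg}(j)$, so that $\Lambda\le2\gamma\Delta$.

On an undirected graph with arbitrary weights, $R_{ij}=R_{ji}\le D_i$. On an unweighted digraph without sinks, $R_{ij}\le\omega\gamma\le D_i$ for $i\neq j$. In both cases $\kappa=1$, and Theorem 1 holds uniformly for $0\le\omega\le1$. Theorem 2 covers all remaining graphs.

The sparse benchmark of Ref. [3] uses Erdős–Rényi graphs with about $N\log N$ edges, bounded weights, and fixed $\gamma$ and $t$. With high probability $T=O(\log N)$. At fixed accuracy, Theorem 1 then needs $O(N\log^{7/2}N)$ operations and $O(N\log N)$ memory. Any method that stores $\rho$ needs at least of order $N^2$ of each.

On a regular undirected graph $T_c\le1/\omega$, so Theorem 2 takes $\tilde O(mT/(\omega\varepsilon^2))$ operations. For fixed $\omega>0$ and $\varepsilon$, this matches the cost of Taylor propagation of a single coherent walk up to logarithms, at all times.

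### 4.2 Pure dephasing

Here $R=\omega I$, so $\kappa=1$ on every graph. The update (4) turns each row in a random direction while preserving its length. It is a vector-valued analogue of the fluctuating site energies of Haken and Strobl [20]. Theorem 3 shows that $O(\log N)$ components keep the standard deviation of each population below its mean plus $1/N$, on any graph and for any duration.

### 4.3 Exciton transport with traps

In the FMO model of Ref. [3], the rates between sites are symmetric, and an extra vertex absorbs the excitation. Call a vertex $i$ a *trap* if $D_i=0$ and $H$ does not couple it to any other vertex.

A trap with incoming rates violates Eq. (2), but Theorem 1 needs that condition only for vertices $i$ that are not traps. Indeed, suppose that $i$ is a trap and $B$ is diagonal. The unitary $U$ of Section 3.3 commutes with $|i\rangle\langle i|$, so Eq. (7) shows inductively that $|i\rangle$ is an eigenvector of every $G_k$. Then $Y_i$ is a multiple of $c_i\psi_i$, and $Y_iP_i=0$. The trap therefore contributes nothing to Eq. (17), which is the only place where the variance bound uses balance.

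Networks with symmetric rates and any number of traps thus obey Theorem 1 with $\kappa=1$.

### 4.4 Quantum PageRank

Take an unweighted digraph with at least one edge, $\omega>0$, and a fixed damping factor $\alpha<1$. The quantum PageRank [2] is the stationary population vector for

$$
R=\omega\gamma\,\mathcal G,\qquad\mathcal G=\alpha\,\mathcal S+\frac{1-\alpha}N\mathbf 1\mathbf 1^{\mathsf T}.
$$

Here $\mathcal S$ is the column-stochastic link matrix, with uniform columns at sinks. The matrix $\mathcal G$ is sparse plus rank one, so $m$ is of the order of the number of vertices and edges. Also $D=\omega\gamma I$, which gives $\kappa=1$ and $T_c\le2\Delta/\omega$.

On traceless matrices, $\mathcal L$ equals another Lindblad generator minus $\omega\gamma(1-\alpha)$ times the identity. There is therefore a unique stationary state, and

$$
\|\rho(t)-\rho_\infty\|_1\le2e^{-\omega\gamma(1-\alpha)t}.
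$$

Duhamel's formula gives

$$
\rho_\infty=\int_0^\infty\omega\gamma\,e^{-\omega\gamma\tau}e^{-\mathrm iH\tau}\operatorname{diag}(\mathcal Gp_\infty)\,e^{\mathrm iH\tau}\,d\tau\ \succeq\ \frac{1-\alpha}N\,I.\tag{20}
$$

Every PageRank is thus at least $\delta=(1-\alpha)/N$. Apply Theorem 2 with this $\delta$ and $t=\log(2/\varepsilon\delta)/(\omega\gamma(1-\alpha))$. The total error at each vertex is at most $4\varepsilon$ times its PageRank. Rescaling $\varepsilon$ gives the following.

**Corollary 6.** *With probability at least $1-1/N$, the quantum PageRanks of all vertices can be computed to relative error $\varepsilon$ using $\tilde O(m\Delta^2\omega^{-2}\varepsilon^{-2})$ operations and $\tilde O(N\Delta/\omega)$ memory.*

Eq. (20) also shows that $\rho_\infty$ has weight at least $(1-\alpha)(1-K/N)$ outside every subspace of dimension $K$. An accurate low-rank approximation of this state must have rank $\Omega(N)$. The sketch avoids this obstruction because it approximates the populations without approximating $\rho$ in trace norm.

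## 5. Conclusion

The populations of a quantum stochastic walk can be computed without the quadratic cost of its density matrix. For balanced walks, $O(\kappa\log N)$ interacting state vectors suffice for any propagation time. On arbitrary graphs, all populations above an inverse-polynomial threshold can be found to small relative error at a cost nearly linear in the graph size.

The gain is asymptotic, and concerns large sparse graphs at moderate accuracy. Our constants have not been optimized, and the power of the logarithm in Theorem 2 is high. Density matrix methods remain preferable for small graphs, for many digits of accuracy, or when the entire state is required. It remains open whether $\tilde O(mT/\varepsilon^2)$ operations suffice uniformly in the coherence time, and whether logarithmic width is possible for general Lindblad operators.
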